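\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf Bound states of curved quantum layers\\
in a homogeneous magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Dirichlet Laplacian with a homogeneous magnetic field is studied
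in a layer of fixed width about a non-planar, asymptotically horizontal
surface. We prove that if the field is vertical, then the layer has
infinitely many bound states, for every admissible width and every
non-zero field strength. They are governed by an explicit Toeplitz
operator on the lowest Landau level, from which we obtain their
accumulation rates for local and for power-like deformations.
In contrast, a sufficiently strong horizontal field removes
all the bound states of any locally deformed layer.
\end{abstract}

\section{Introduction}
%
Let $\Sigma$ be a surface in $\R^3$ with unit normal $n$,
whose tangent planes become horizontal at infinity.
A charged particle is confined by hard walls to the layer
\begin{equation}\label{layer}
  \Omega:=\{p+t\,n(p) \mid p\in\Sigma,\ t\in I\}\,,
  \qquad I:=(-a,a)\,.
\end{equation}
The curvature of $\Sigma$ alone is known to trap the particle.
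Does the trapping survive in a homogeneous magnetic field, however strong?
If so, how many bound states are there, and which features of $\Sigma$
determine their energies? Does the direction of the field matter?

We take as the Hamiltonian the Dirichlet realization of
$$
  H:=(-i\nabla-A)^2 \quad\text{in}\quad L^2(\Omega)\,,
$$
where $\curl A$ is a constant vector of length $B>0$.
The width $2a$ is restricted only by the requirement that
the layer should not overlap itself.
The answers for the two principal directions of the field
are opposite. If $\Sigma$ is not a plane, then
\begin{equation}\label{main}
\begin{aligned}
  \text{vertical field, any } B>0
  &\quad\Longrightarrow\quad \text{infinitely many bound states},\\
  \text{horizontal field, large } B
  &\quad\Longrightarrow\quad \text{no bound states}.
\end{aligned}
\end{equation}
Here a bound state means an eigenvalue below the essential spectrum.
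The first line is Theorem~\ref{Thm.infinite}.
The second is Theorem~\ref{Thm.parallel}, which applies to all surfaces
that are planar outside a compact set.
Neither result restricts the size or the topology of the deformation.

Behind the first line is an effective Hamiltonian valid at finite width
(Theorem~\ref{Thm.reduction}). Where $\Sigma$ is the graph of a slowly
varying function~$h$, it acts on the lowest Landau level as the
\emph{attractive} potential $-\gamma|\nabla h|^2$, with an explicit
$\gamma=\gamma(a,B)>0$. This yields sharp eigenvalue asymptotics
(Theorems~\ref{Thm.capacity} and~\ref{Thm.power}). For instance,
if a plane is deformed over a Lipschitz set~$K$, and is tilted just inside
the rim of~$K$, then the eigenvalues $\lambda_k$ satisfy
$$
  \Big[k!\,\Big(B+\frac{\pi^2}{4a^2}-\lambda_k\Big)\Big]^{1/k}
  \ \xrightarrow[k\to\infty]{}\ \frac B2\,\Cp(K)^2\,,
$$
where $\Cp$ is the logarithmic capacity.

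Binding by curvature was discovered for planar strips in~\cite{ES}.
For layers without magnetic field it was established under various
geometric conditions in~\cite{DEK,CEK}, and recently for all non-planar
asymptotically flat surfaces in~\cite{QL}.
The question of its fate in a strong homogeneous field goes back,
in the case of strips, to Duclos and Exner~\cite{DE},
who expected the bound states to disappear; see also~\cite{KK}.
Compactly supported fields can indeed destroy them~\cite{EK,KR}.
For the homogeneous field, however, Bon-Lavigne, Le~Treust, Raymond
and Royer~\cite{BLRR} found bound states in sufficiently thin strips
at large field strengths.
Curved magnetic layers have been analysed in the limit of vanishing
width~\cite{KRT} and under translational symmetry~\cite{EKT}.
For a layer of fixed width in a strong homogeneous field, we know of
no earlier result on either the existence or the absence of
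curvature-induced bound states.
According to~\eqref{main}, the analogue for layers of the expectation
of Duclos and Exner is false for one orientation of the field and true
for the other. We do not treat oblique fields, for which the question
remains open.

Several ingredients of the proofs are borrowed.
Enclosing the straightened Hamiltonian of a layer between two comparison
operators is a technique of~\cite{DEK,KRT}; our small parameter is the
slope of the surface rather than the width.
The reduction of perturbed Landau Hamiltonians to Toeplitz operators,
and the eigenvalue asymptotics of the latter, come
from~\cite{R1,R2,RW,FP}; obstacles were treated in this way in~\cite{BR}.
Toeplitz operators with symbols of variable sign were studied by
complex-analytic approximation in~\cite{PR}.
The difficulty specific to our problem is that bending is neither a small
perturbation nor one of definite sign: one wall recedes wherever the other
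advances. We show that the nearly horizontal part of the layer is
nevertheless attractive, and that on suitable holomorphic states it
outweighs the rest of the layer.

The plan of the paper is the following.
Section~\ref{Sec.geom} fixes the hypotheses and introduces coordinates
adapted to a vertical field. The planar layer is discussed in
Section~\ref{Sec.flat} and compared with the curved one in
Section~\ref{Sec.comp}. The effective Hamiltonian is derived in
Section~\ref{Sec.red} and applied in Section~\ref{Sec.spec}.
Section~\ref{Sec.par}, on the horizontal field, can be read directly
after the hypotheses.

\section{Geometric preliminaries}\label{Sec.geom}
%
Points of $\R^3$ are written as $(x,z)$ with $x=(x_1,x_2)\in\R^2$.
Let $\Sigma$ be a connected $C^2$ surface without boundary, embedded in
$\R^3$ as a closed subset. We assume throughout that, apart from a compact
piece, $\Sigma$ is the graph of a function $h$ over the exterior of a disc,
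and that
\begin{equation}\label{Ass.flat}
  \fbox{$|\nabla h(x)|+|\nabla^2h(x)|\to0
  \quad\text{as}\quad |x|\to\infty$.}
\end{equation}
With $\mathscr L(p,t):=p+t\,n(p)$, we also assume that, for some $a'>a$,
\begin{equation}\label{Ass.inj}
  \fbox{$\mathscr L$ is a $C^1$ diffeomorphism of
  $\Sigma\times(-a',a')$ onto its image.}
\end{equation}
Then $\Omega$ is open,
$\overline\Omega=\mathscr L(\Sigma\times\overline I)$ and
$\partial\Omega=\mathscr L(\Sigma\times\{\pm a\})$.

We call $\Sigma$ \emph{locally deformed} if $h$ is constant near infinity,
and we then normalize this constant to be zero.
In that case let $O$ be the unbounded component of the interior of
$\{x \mid (x,0)\in\Sigma\}$, and put
$$
  K:=\R^2\setminus O\,,\qquad
  O_\delta:=\{x \mid \dist(x,O)<\delta\}\,.
$$
The compact set $K$ is the \emph{base} of the deformation.

\subsection{The nearly horizontal part}
Let $\eta$ be a parameter with $0<\eta\le\min\{1,1/(2a)\}$.

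\begin{lemma}\label{Lem.graph}
Suppose that $\Sigma$ is not a plane.
There are a compact set $S\subset\R^2$ with connected complement,
a number $\delta\in(0,1]$ and a $C^2$ function $h$ on
$V:=\{x \mid \dist(x,\R^2\setminus S)<2\delta\}$,
equal to that of~\eqref{Ass.flat} near infinity,
such that the graph of $h$ lies in $\Sigma$ and
\begin{equation}\label{small}
  |\nabla h|\le\eta\delta\,,\quad |\nabla^2h|\le\eta\quad\text{on } V\,,
  \qquad
  \nabla h\not\equiv0\quad\text{on }\R^2\setminus S\,.
\end{equation}
If $\Sigma$ is locally deformed, one can take $S=\R^2\setminus O_\delta$
with any sufficiently small~$\delta$.
\end{lemma}
\begin{proof}
If $\Sigma$ is not locally deformed, take $\delta=1$ and let $S$ be a large
closed disc.

Otherwise, the tangent plane is horizontal on $\overline O\times\{0\}$.
As $\partial O$ is compact, there is $\varrho>0$ such that, for every
$x_0\in\partial O$, the part of $\Sigma$ in the cylinder
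$\{|x-x_0|<\varrho,\ |z|<\varrho\}$ is a $C^2$ graph over the disc
$|x-x_0|<\varrho$. These functions agree on overlaps and vanish on~$O$.
Together they define $h\in C^2(O_\varrho)$, which vanishes on
$\overline O$ with its derivatives up to the second order.
For small $\delta$ we have $|\nabla^2h|\le\eta/3$ on $V=O_{3\delta}$.
Integration from a nearest point of $\overline O$ then gives
$|\nabla h|\le\eta\delta$ there.
The set $O_\delta$ is connected. If $\nabla h$ vanished on it, so
would~$h$, and then $O_\delta=O$ by the definition of~$O$.
This would force $O=\R^2$, and $\Sigma$ would be a plane.
\end{proof}

Until the end of Section~\ref{Sec.spec} we assume that $\Sigma$ is not
a plane and keep the notation of the lemma.

\subsection{Coordinates}
We label the points of the layer by their horizontal position $x$ and their
signed distance $t$ from~$\Sigma$. Put
$$
  U:=\{x \mid \dist(x,\R^2\setminus S)<\delta\}\,,\qquad
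  \nu:=\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}\,.
$$
For $(x,t)\in U\times\overline I$, the map $y\mapsto x+t\nu(y)$ is a
contraction of the disc $|y-x|\le\delta$, by~\eqref{small}.
Its fixed point $y=y(x,t)$ is of class $C^1$. With $n$ pointing upwards,
define
$$
  X(x,t):=\mathscr L\big((y,h(y)),t\big)=\big(x,z(x,t)\big)\,.
$$
Since $n\cdot\dd X=\dd t$, we have
\begin{equation}\label{dz}
  \nabla_xz=\nabla h(y)\,,\qquad
  \partial_tz=J:=\sqrt{1+|\nabla h(y)|^2}\,.
\end{equation}
Moreover, $|\nabla h(y)-\nabla h(x)|\le\eta|y-x|\le a\eta|\nabla h(y)|$,
whence
\begin{equation}\label{slope}
  |\nabla h(y)-\nabla h(x)|\le2a\eta\,|\nabla h(x)|\,.
\end{equation}
It will be essential that this error is proportional to the slope itself.

By~\eqref{dz}, $X$ is a $C^1$ diffeomorphism of $U\times I$ onto an open
subset of~$\Omega$. It maps $U\times\{\pm a\}$ into $\partial\Omega$,
so $X(F\times I)$ is relatively closed in $\Omega$ whenever $F\subset U$
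is closed in~$\R^2$. Finally, the set
$\Omega\setminus X((\R^2\setminus S)\times I)$ is bounded, because
$\mathscr L((y,h(y)),t)=X(y-t\nu(y),t)$ for large $|y|$.

\section{The planar layer in a vertical field}\label{Sec.flat}
%
In Sections~\ref{Sec.flat}--\ref{Sec.spec} we take
$A=\frac B2(-x_2,x_1,0)$. We write
$$
  \zeta:=x_1+ix_2\,,\qquad
  \partial_+:=\partial_1+i\partial_2\,,\qquad
  D:=\partial_++\tfrac B2\zeta\,.
$$
The Landau Hamiltonian in $L^2(\R^2)$ equals $D^*D+B=DD^*-B$.
Thus $DD^*\ge2B$, and $D^*D\ge2B$ on the orthogonal complement of the
\emph{lowest Landau level}
$$
  \cF:=\ker D
  =\big\{g(\zeta)\,\ee{-B|x|^2/4}\in L^2(\R^2) \bigm| g \text{ entire}\big\}\,.
$$
Let $P$ be the orthogonal projection onto $\cF$.
For a bounded function $w$, the \emph{Toeplitz operator} $PwP$ is regarded
as acting in~$\cF$. By Montel's theorem, it is compact if $w$ tends to zero
at infinity.

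Let $\chi_j$ be real orthonormal Dirichlet eigenfunctions of
$-\partial_t^2$ on~$I$, with eigenvalues $E_j=(j\pi/2a)^2$.
We set $\chi:=\chi_1=a^{-1/2}\cos(\pi t/2a)$ and
$$
  E:=B+E_1\,.
$$
The quadratic form of $H-E$ is the closure of
$$
  q[\psi]=\|D\psi\|^2+\|\partial_z\psi\|^2-E_1\|\psi\|^2\,,
  \qquad \psi\in C_0^\infty(\Omega)\,.
$$
We denote by $q_0$ the same form for the planar layer $\R^2\times I$,
with transverse variable~$t$, and by $\cQ$ its domain.
The transverse part of $q_0$ is non-negative for each fixed~$x$.
Hence, for any bounded $w=w(x)$,
\begin{equation}\label{fibre}
  \|D\phi\|^2\le q_0[\phi]\,,\qquad
  \|w\,\partial_t\phi\|^2\le\|w\|_\infty^2\,q_0[\phi]+E_1\|w\phi\|^2\,.
\end{equation}
Each $\phi\in\cQ$ splits as
\begin{equation}\label{split}
  \phi=f\otimes\chi+r\,,\qquad f\in\cF\,,\quad
  r\in\cQ_\perp:=\cQ\cap(\cF\otimes\chi)^\perp\,,
\end{equation}
and then
\begin{equation}\label{gap}
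  D\phi=Dr\,,\qquad q_0[\phi]=q_0[r]\ge\min\{2B,3E_1\}\,\|r\|^2\,.
\end{equation}

A tilt of the layer couples $f$ to $r$ through the derivative $\chi'$.
Since $\chi'\perp\chi$, we have $\chi'=\sum_{j\ge2}c_j\chi_j$ with
$\sum c_j^2=E_1$. The function
$$
  \Gamma(s):=\sum_{j\ge2}c_j^2\,\frac{s}{s+E_j-E_1}\,,\qquad s>0\,,
$$
is increasing and concave, and $0<\Gamma<E_1$.

\begin{lemma}\label{Lem.min}
For $v\in L^2(\R^2)$,
$$
  \min_{r\in\cQ_\perp}
  \big\{q_0[r]-2\Re\langle Dr,v\otimes\chi'\rangle\big\}
  =-\langle v,\Gamma(DD^*)v\rangle\,.
$$
The minimizer $Rv$ depends linearly on $v$, and
$$
  q_0[Rv]=\langle DRv,v\otimes\chi'\rangle=\langle v,\Gamma(DD^*)v\rangle\,.
$$
\end{lemma}
\begin{proof}
For $r=\sum_j r_j\otimes\chi_j$ the functional equals
$$
  \|Dr_1\|^2+\sum_{j\ge2}
  \Big(\|Dr_j\|^2+(E_j-E_1)\|r_j\|^2-2c_j\Re\langle Dr_j,v\rangle\Big)\,.
$$
It is minimized term by term by $r_1=0$ and
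$r_j=c_jD^*(DD^*+E_j-E_1)^{-1}v$. Substitution gives the stated values.
As they are finite, this $r$ belongs to $\cQ_\perp$.
\end{proof}

One can sum the series. Indeed, $\Gamma(s)=s\langle\chi',w\rangle$,
where $w$ solves $-w''+(s-E_1)w=\chi'$ with $w(\pm a)=0$.
For $\kappa:=\sqrt{E_1-s}$ we have
$s\,w(t)=\chi'(t)-\chi'(a)\sin(\kappa t)/\sin(\kappa a)$, and so
\begin{equation}\label{gamma}
  \Gamma(s)=E_1\Big(1-\frac{2\kappa\cot(\kappa a)}{as}\Big)\,,
  \qquad\text{and we put}\qquad \gamma:=\Gamma(2B)>0\,.
\end{equation}
For $s\ge E_1$ the formula is understood by analytic continuation.

\section{Comparison forms}\label{Sec.comp}
%
In this and the next section, $C$ denotes constants depending only on
$a$ and~$B$. Constants denoted by $M$ may also depend on $\Sigma$, $\eta$
and the choices made in Lemma~\ref{Lem.graph}.

Choose a smooth $\vartheta:\R^2\to[0,\pi/2]$ supported in $U$ and equal to
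$\pi/2$ outside~$S$. Put
$$
  \xi:=\sin\vartheta\,,\qquad b:=\xi\,\partial_+h\,,\qquad
  w:=|b|+\one_S\,.
$$
Then $b\in C^1(\R^2)$, $|b|\le\eta$, and $b$ and $\nabla b$ tend to zero
at infinity.

\subsection{Straightening}
Let $\phi\in C_0^1(U\times I)$, $\psi:=\phi\circ X^{-1}$ and
$\beta(x,t):=(\partial_+h)(y(x,t))$. By~\eqref{dz},
$$
  (\partial_z\psi)\circ X=J^{-1}\partial_t\phi\,,\qquad
  (D\psi)\circ X=D\phi-J^{-1}\beta\,\partial_t\phi\,.
$$
The volume element is $J\,\dd x\,\dd t$, and $J^2=1+|\beta|^2$.
We obtain the exact formula
\begin{equation}\label{exact}
  q[\psi]=\int J\,e_\phi\,\dd x\,\dd t
  -2\Re\langle D\phi,\beta\,\partial_t\phi\rangle\,,
\end{equation}
where $e_\phi:=|D\phi|^2+|\partial_t\phi|^2-E_1|\phi|^2$.
We compare it with
$$
  m[\phi]:=q_0[\phi]-2\Re\langle D\phi,b\,\partial_t\phi\rangle\,,
  \qquad\phi\in\cQ\,.
$$
Let $J_0:=\sqrt{1+|b|^2}$. Using~\eqref{slope} outside $S$ and
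$|\beta|,|b|\le\eta$ on $S$, we get
$$
  |\beta-b|\le C\eta\,w\,,\qquad |J-J_0|\le C\eta\,w^2\,.
$$
Since $J_0$ does not depend on $t$ and $\int_Ie_\phi\,\dd t\ge0$, we also
have $0\le\int(J_0-1)e_\phi\le\eta^2q_0[\phi]$.
Therefore \eqref{exact} and~\eqref{fibre} give
\begin{equation}\label{est1}
  \big|q[\psi]-m[\phi]\big|\le C\eta\big(q_0[\phi]+\|w\phi\|^2\big)\,.
\end{equation}
For any $\phi\in\cQ$, split as in~\eqref{split}, it follows
from~\eqref{fibre} and~\eqref{gap} that
\begin{equation}\label{est2}
\begin{gathered}
  \big|m[\phi]-q_0[r]+2\Re\langle Dr,bf\otimes\chi'\rangle\big|
  \le2\eta\|Dr\|\,\|\partial_tr\|\le C\eta\,q_0[r]\,,\\
  \|w\phi\|^2\le C\big(\|bf\|^2+\|\one_Sf\|^2+q_0[r]\big)\,.
\end{gathered}
\end{equation}

\subsection{Localization}
To pass from the planar layer to $\Omega$, let
$\phi\in C_0^1(\R^2\times I)$ and define
$\mathcal J\phi:=(\xi\phi)\circ X^{-1}$, extended by zero.
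We have $D(\xi\phi)=\xi D\phi+(\partial_+\xi)\phi$, and both $1-\xi$ and
$\nabla\xi$ vanish outside~$S$.
Using once more that $\int_Ie_\phi\,\dd t\ge0$, and then~\eqref{fibre},
we find
\begin{equation}\label{est3}
\begin{aligned}
  q_0[\xi\phi]&\le(1+\eta)\,q_0[\phi]+M\|\one_S\phi\|^2\,,\\
  \big|\langle D(\xi\phi),b\xi\,\partial_t\phi\rangle
  -\langle D\phi,b\,\partial_t\phi\rangle\big|
  &\le\eta\big(\|D\phi\|+M\|\one_S\phi\|\big)\|\one_S\partial_t\phi\|\\
  &\le C\eta\,q_0[\phi]+M\|\one_S\phi\|^2\,.
\end{aligned}
\end{equation}
Together with~\eqref{est1} for $\xi\phi$, this bounds
$q[\mathcal J\phi]$ from above. In particular, $\mathcal J$ extends
continuously to a map of $\cQ$ into the form domain of~$H$.

In the opposite direction, let $\Theta$ be equal to $\vartheta(x)$ on
$X(U\times I)$ and to zero elsewhere in~$\Omega$.
By the last paragraph of Section~\ref{Sec.geom}, $\Theta$ is smooth, and
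$\cos\Theta$ is supported in a bounded open set $\Omega'\subset\Omega$.
For $\psi\in C_0^\infty(\Omega)$ put
\begin{equation}\label{pieces}
  \psi_0:=\psi\cos\Theta\in C_0^\infty(\Omega')\,,\qquad
  \phi:=(\psi\sin\Theta)\circ X\in C_0^1(U\times I)\,.
\end{equation}
The IMS localization formula yields
\begin{equation}\label{est4}
\begin{aligned}
  q[\psi]&=q[\psi_0]+q[\psi\sin\Theta]-\|\,|\nabla\Theta|\,\psi\|^2\\
  &\ge q[\psi_0]-M\|\psi_0\|^2+q[\phi\circ X^{-1}]-M\|\one_S\phi\|^2\,.
\end{aligned}
\end{equation}

In terms of the splitting~\eqref{split}, we now define the
\emph{comparison forms}
\begin{multline*}
  q_\pm[\phi]:=(1\pm C\eta)\,q_0[r]-2\Re\langle Dr,bf\otimes\chi'\rangle\\
  \pm C\eta\|bf\|^2\pm M\big(\|\one_Sf\|^2+\|\one_Sr\|^2\big)\,.
\end{multline*}
For sufficiently large $C$ and $M$, the estimates
\eqref{est1}--\eqref{est4} and $1\le J\le1+\eta$ prove the following.

\begin{proposition}\label{Prop.comp}
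\emph{(i)} For every $\phi\in\cQ$,
$$
  q[\mathcal J\phi]\le q_+[\phi]\,,\qquad
  \|\mathcal J\phi\|^2\le(1+\eta)\|\phi\|^2\,.
$$
\emph{(ii)} For every $\psi\in C_0^\infty(\Omega)$, with $\psi_0$ and
$\phi$ given by~\eqref{pieces},
$$
  q[\psi]\ge q_-[\phi]+q[\psi_0]-M\|\psi_0\|^2\,,\qquad
  \|\phi\|\le\|\psi\|\,.
$$
\end{proposition}

\section{Reduction to the lowest Landau level}\label{Sec.red}
%
Eliminating $r$ by means of Lemma~\ref{Lem.min} leads to the
\emph{effective Hamiltonian} $E-T$, where
$$
  T:=P\,\overline b\;\Gamma(DD^*)\,b\,P\qquad\text{in}\quad\cF\,.
$$
Since $DD^*\ge2B$, we have
\begin{equation}\label{T.bounds}
  \gamma\,P|b|^2P\le T\le E_1\,P|b|^2P\,.
\end{equation}
In particular, $T$ is compact. Given $\eps\in(0,1)$, we put
$$
  T_\pm:=(1\pm\eps)\,T\pm M\,P\one_SP\,,
$$
with $M$ as in the comparison forms.
For $\lambda>0$, let $n(\lambda;T_\pm)$ be the number of eigenvalues of
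$T_\pm$ greater than~$\lambda$, and let $N(\lambda)$ be the dimension of the
spectral subspace of $H$ for $(-\infty,E-\lambda)$.
By the minimax principle, $N(\lambda)$ is the supremum of the dimensions of
the subspaces on which $q[\psi]<-\lambda\|\psi\|^2$ for $\psi\ne0$.
These subspaces may be taken either in the form domain or in
$C_0^\infty(\Omega)$.

By~\eqref{gap} and Rellich's theorem, $r\mapsto\one_Sr$ is a compact map
from $(\cQ_\perp,q_0)$ to~$L^2$. Hence there is a subspace
$\cQ'\subset\cQ_\perp$ of finite codimension such that
\begin{equation}\label{codim}
  M\|\one_Sr\|^2\le\eta\,q_0[r]\,,\qquad r\in\cQ'\,.
\end{equation}

\emph{Upper bound.}
Take a subspace of $C_0^\infty(\Omega)$ on which
$q[\psi]<-\lambda\|\psi\|^2$ for $\psi\neq0$. To each $\psi$ we associate
$\psi_0$ and $\phi=f\otimes\chi+r$ by~\eqref{pieces}.
The magnetic Dirichlet Laplacian in $\Omega'$ has discrete spectrum.
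So a finite number of linear conditions on~$\psi$, independent
of~$\lambda$, ensure that $q[\psi_0]\ge M\|\psi_0\|^2$ and $r\in\cQ'$.
Under these conditions, Proposition~\ref{Prop.comp}(ii), \eqref{codim},
Lemma~\ref{Lem.min} and~\eqref{T.bounds} give
\begin{align*}
  -\lambda\|f\|^2\ge-\lambda\|\psi\|^2>q[\psi]
  &\ge-\Big(\frac1{1-C\eta}+\frac{C\eta}\gamma\Big)\langle f,Tf\rangle
  -M\|\one_Sf\|^2\\
  &\ge-\langle f,T_+f\rangle
\end{align*}
for $\psi\ne0$, if $\eta$ is small in terms of $\eps$, $a$ and $B$.
Thus $\psi\mapsto f$ is injective, and its range has dimension at most
$n(\lambda;T_+)$.

\emph{Lower bound.}
Let $f\ne0$ belong to the spectral subspace of $T_-$ for the interval
$((1+\eps)\lambda,\infty)$, and suppose that $r:=R(bf)$ lies in~$\cQ'$.
This again amounts to a finite number of linear conditions, independent
of~$\lambda$. Put $\psi:=\mathcal J(f\otimes\chi+r)$.
By Lemma~\ref{Lem.min},
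$q_0[r]=\langle f,Tf\rangle\le E_1\eta^2\|f\|^2$.
For small $\eta$, Proposition~\ref{Prop.comp}(i) and~\eqref{gap} therefore
give $\|\psi\|^2\le(1+\eps)\|f\|^2$, and
\begin{align*}
  q[\psi]&\le-\Big(1-C\eta-\frac{C\eta}\gamma\Big)\langle f,Tf\rangle
  +M\|\one_Sf\|^2\\
  &\le-\langle f,T_-f\rangle<-(1+\eps)\lambda\|f\|^2\le-\lambda\|\psi\|^2\,.
\end{align*}
In particular, the linear map $f\mapsto\psi$ is injective. We have proved:

\begin{theorem}\label{Thm.reduction}
For every $\eps\in(0,1)$ and every sufficiently small $\eta$, there are
constants $M$ and $N_0$ such that, for all $\lambda>0$,
$$
  n\big((1+\eps)\lambda;T_-\big)-N_0
  \ \le\ N(\lambda)\ \le\ n(\lambda;T_+)+N_0\,.
$$
\end{theorem}

We shall also need a better upper bound on $T$. Let
$\gamma':=\Gamma'(2B)$. By concavity,
$\Gamma(DD^*)\le\gamma+\gamma'D^*D$. Since $D(bf)=(\partial_+b)f$ for
$f\in\cF$, it follows that
\begin{equation}\label{T.sharp}
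  T\le P\big(\gamma|b|^2+\gamma'|\partial_+b|^2\big)P\,.
\end{equation}

\begin{remark}[Limiting regimes]
As $a\to0$ we have $\Gamma(s)\to s/4$. Outside $S$, the symbol
in~\eqref{T.sharp} then becomes
$\frac B2|\nabla h|^2+\frac14|\partial_+^2h|^2$.
To second order in $h$ this is
$B(1-n_3)+\frac14(\kappa_1-\kappa_2)^2$, where $\kappa_1,\kappa_2$ are the
principal curvatures. This agrees with the thin-layer Hamiltonian
of~\cite{KRT}. As $B\to\infty$ we have instead $\gamma\to E_1$, which
reflects the fact that the vertical chords of a tilted layer are longer
than~$2a$.
\end{remark}

\section{Spectral consequences}\label{Sec.spec}
%
\subsection{Existence of bound states}
The symbol $(1-\eps)\gamma|b|^2-M\one_S$, which bounds $T_-$ from below,
may have a very large negative part. What matters, however, is only that
the negative part does not enclose the positive one.

\begin{theorem}\label{Thm.infinite}
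Assume \eqref{Ass.flat} and~\eqref{Ass.inj}, and suppose that $\Sigma$ is
not a plane. In a vertical field of any strength $B>0$,
$$
  \inf\sigma_{\mathrm{ess}}(H)=B+\frac{\pi^2}{4a^2}\,,
$$
and $H$ has infinitely many eigenvalues below this threshold.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{Thm.reduction} with $\eps=1/2$. As $T_+$ is compact,
$N(\lambda)$ is finite for every $\lambda>0$. It remains to show that
$T_-$ has infinitely many positive eigenvalues.

By~\eqref{small}, there is a closed disc $Z\subset\R^2\setminus S$ on which
$b$ does not vanish. By~\eqref{T.bounds}, for some $c>0$,
\begin{equation}\label{indef}
  \langle f,T_-f\rangle\ge c\,\|\one_Zf\|^2-M\|\one_Sf\|^2\,,
  \qquad f\in\cF\,.
\end{equation}
The compact set $S\cup Z$ has connected complement. Fix $k\geq1$.
By Runge's theorem, there are polynomials $g_0,\dots,g_{k-1}$ such that
$g_j$ is uniformly as close as we wish to $\zeta^j$ on $Z$ and to zero
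on~$S$. The matrix of the right-hand side of~\eqref{indef} on the functions
$g_j\,\ee{-B|x|^2/4}\in\cF$ is then close to $c$ times the Gram matrix of
the functions $\zeta^j\ee{-B|x|^2/4}$ in $L^2(Z)$, and so it is positive
definite. Hence $T_-$ has at least $k$ positive eigenvalues.
\end{proof}

We denote the eigenvalues of $H$ below $E$ by
$\lambda_1\le\lambda_2\le\dots$, repeated according to multiplicity.

\subsection{Local deformations}
We use a result of Filonov and Pushnitski
\cite[Lemma~3.1 and Remark~1.1]{FP}: if $F\subset\R^2$ is a compact set
with Lipschitz boundary, then the eigenvalues $s_1(F)\ge s_2(F)\ge\dots$
of $P\one_FP$ satisfy
\begin{equation}\label{FP}
  \lim_{k\to\infty}\big(k!\,s_k(F)\big)^{1/k}=\frac B2\,\Cp(F)^2\,.
\end{equation}
This limit is unaffected by a constant factor or by a fixed shift of the
index of~$s_k$. We say that a local deformation has a \emph{tilted rim} if
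$\nabla h\neq0$ everywhere in $O_\delta\setminus\overline O$ for some
$\delta>0$. The capacity of an open set is the supremum of the capacities
of its compact subsets.

\begin{theorem}\label{Thm.capacity}
In the setting of Theorem~\ref{Thm.infinite}, let $\Sigma$ be locally
deformed, with base~$K$. Then
$$
  \limsup_{k\to\infty}\big(k!\,(E-\lambda_k)\big)^{1/k}
  \le\frac B2\,\Cp(K)^2\,.
$$
If the rim is tilted, then also
$$
  \liminf_{k\to\infty}\big(k!\,(E-\lambda_k)\big)^{1/k}
  \ge\frac B2\,\Cp(\operatorname{int}K)^2\,.
$$
The two bounds coincide when $K$ has Lipschitz boundary.
\end{theorem}
\begin{proof}
Take $\eps=1/2$ and $S=\R^2\setminus O_\delta$. Both $b$ and $\one_S$
vanish outside~$K$. Thus $T_+\le M'P\one_FP$ with a constant~$M'$, for every
compact $F\supset K$ with Lipschitz boundary.
Theorem~\ref{Thm.reduction} gives $E-\lambda_{k+N_0}\le M's_k(F)$.
We apply~\eqref{FP} and let $F$ decrease to~$K$. The capacity is continuous
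along decreasing sequences of compact sets, so the first bound follows.

For the second, let $F\subset\operatorname{int}K$ be compact with Lipschitz
boundary. Choose $\delta$ so small that $F\subset S$ and $\nabla h\ne0$ in
$O_\delta\setminus\overline O$. Then $|b|$ has a positive minimum on the
compact set $\{\delta/4\le\dist(\cdot,O)\le3\delta/4\}$.
For $f=g\,\ee{-B|x|^2/4}\in\cF$, the mean value property bounds $|g|$ by a
constant times $\|bf\|$ on $\{\dist(\cdot,O)=\delta/2\}$.
By the maximum principle, the same bound holds on the bounded open set
$\{\dist(\cdot,O)>\delta/2\}$, which contains~$S$.
By Montel's theorem, the seminorm $\|\one_Sf\|$ is therefore compact with
respect to the norm $\|bf\|$. Hence
$\frac\gamma2\|bf\|^2\ge(M+1)\|\one_Sf\|^2$ on a subspace of $\cF$ of
finite codimension. On this subspace,
$$
  \langle f,T_-f\rangle\ge\|\one_Sf\|^2\ge\|\one_Ff\|^2\,.
$$
Theorem~\ref{Thm.reduction} now gives
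$E-\lambda_k\ge\frac23\,s_{k+N_1}(F)$ with some fixed~$N_1$.
We apply~\eqref{FP} and let $F$ exhaust $\operatorname{int}K$.

If $\partial K$ is Lipschitz, the flow of a smooth, transversal, inward
vector field maps $K$ into its interior. The bi-Lipschitz constants of these
maps tend to one for small times. Hence
$\Cp(\operatorname{int}K)=\Cp(K)$.
\end{proof}

\subsection{Power-like deformations}
Here we use a result of Raikov (\cite{R1}; see \cite[Lemma~3.3]{R2}).
Let $\alpha>0$ and $0\le W\in C^1(\R^2)$. Suppose that
$\nabla W=\mathcal O(|x|^{-\alpha-1})$ and
$W(x)=W_0(x/|x|)\,|x|^{-\alpha}(1+o(1))$ at infinity, where
$W_0\not\equiv0$ is continuous. Then
\begin{equation}\label{Raikov}
  \lim_{\lambda\to0}\lambda^{2/\alpha}\,n(\lambda;PWP)
  =\frac B{4\pi}\int_{\mathbb S^1}W_0^{2/\alpha}\,.
\end{equation}

\begin{theorem}\label{Thm.power}
In the setting of Theorem~\ref{Thm.infinite}, suppose that
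$$
  |\nabla h(x)|=v(x/|x|)\,|x|^{-\rho}\,(1+o(1))\,,\qquad
  \nabla^2h(x)=\mathcal O(|x|^{-\rho-1})
$$
at infinity, where $\rho>0$ and $v\not\equiv0$ is continuous.
Then, with $\gamma$ given by~\eqref{gamma},
$$
  \lim_{\lambda\to0}\lambda^{1/\rho}\,N(\lambda)
  =\frac{B\,\gamma^{1/\rho}}{4\pi}\int_{\mathbb S^1}v^{2/\rho}\,.
$$
\end{theorem}
\begin{proof}
Put $W:=\gamma|b|^2$ and $\widetilde W:=(1+|x|^2)^{-\rho-1}$.
By \eqref{T.bounds} and~\eqref{T.sharp}, there is a constant $M'$ such that
$$
  T_-\ge(1-\eps)PWP-M'P\widetilde WP\,,\qquad
  T_+\le(1+\eps)PWP+M'P\widetilde WP\,.
$$
Formula~\eqref{Raikov} applies to $W$ with $\alpha=2\rho$ and
$W_0=\gamma v^2$. It also shows that
$n(\lambda;P\widetilde WP)=o(\lambda^{-1/\rho})$.
It remains to combine Theorem~\ref{Thm.reduction} with Weyl's inequality
$n(s_1+s_2;T_1+T_2)\le n(s_1;T_1)+n(s_2;T_2)$, and to let first $\lambda$
and then $\eps$ tend to zero.
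\end{proof}

\section{The horizontal field}\label{Sec.par}
%
Let $\Sigma$ be locally deformed, and choose $L\ge1$ so that $\Omega$
coincides with $\R^2\times I$ in the region $|x|\ge L$.
After a rotation about the vertical axis, the field is $(B,0,0)$.
We write $x=(s,y)$ and take $A=(0,-Bz,0)$.
In this section $B$ is large, and $C$ denotes constants that depend
on~$\Omega$, but neither on $B$ nor on the rotation.

The threshold of the planar layer now exceeds $B$ only by an amount of
order $\ee{-Ba^2}$, up to powers of~$B$. We shall see that the deformation
can gain no more than this, whereas a wall that advances towards the middle
plane costs exponentially more.

\subsection{The transverse ground state}
Let $B+\mu$ be the lowest Dirichlet eigenvalue of $-\partial_z^2+B^2z^2$
on~$I$. Write the corresponding eigenfunction as
$\varphi=\ee{-Bz^2/2}u$, where $u$ is even and positive and $u(0)=1$.
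Then $\mu>0$ is the minimum of
$\int\ee{-Bz^2}|v'|^2\big/\int\ee{-Bz^2}|v|^2$ over $v\in H_0^1(I)$, and
\begin{equation}\label{u.eq}
  -\ee{-Bz^2}u'(z)=\mu\int_0^z\ee{-Bt^2}u(t)\,\dd t\,.
\end{equation}
Thus $u$ is decreasing and concave on $[0,a]$, and
$1-|z|/a\le u\le1$. Define
$$
  \omega:=\ee{-Ba^2}\,,\qquad
  G(z):=-\int_{|z|}^a\ee{-Bt^2}\,(u^2)'(t)\,\dd t\,.
$$
Bounding the Gaussian by its values at the endpoints, we get
$\omega u^2\le G\le\varphi^2$. By~\eqref{u.eq}, we also have
$G(z)\le2\mu a\,u(z)(a-|z|)$. Finally, the trial function
$v=\min\{1,B(a-|z|)\}$ gives an upper bound on~$\mu$. Altogether,
\begin{equation}\label{G.bounds}
  \omega u^2\le G\le\min\{\varphi^2,\,2a^2\mu\,u^2\}\,,\qquad
  \frac{\omega}{2a^2}\le\mu\le CB^{3/2}\omega\,.
\end{equation}

The measure $\dd\sigma:=u^2\,\dd z$ satisfies a Poincar\'e inequality
uniformly in~$B$. Indeed, if $\langle g\rangle$ is the $\sigma$-mean
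of~$g$, then
$$
  \int_I|g-\langle g\rangle|^2\,\dd\sigma
  \le\frac{2a}{\sigma(I)}\int_I|g'(t)|^2\,\sigma((-a,t))\,\sigma((t,a))\,\dd t
  \le2a^2\int_I|g'|^2\,\dd\sigma\,,
$$
because $\sigma((|t|,a))\le a\,u(t)^2$. By tensorization, the measure
$\dd y\,\dd\sigma$ on the rectangle $\Pi:=(-\ell,\ell)\times I$,
$\ell\ge1$, has Poincar\'e constant at most $C\ell^2$.
Estimating the mean of $g$ through its restriction to a subset
$Z\subset\Pi$, we obtain
\begin{equation}\label{Poincare}
  \int_\Pi u^2|g|^2\le\frac{C\ell}{\int_Zu^2}
  \Big(\ell^2\int_\Pi u^2|\nabla'g|^2+\int_Zu^2|g|^2\Big)\,,
  \qquad\nabla':=(\partial_y,\partial_z)\,.
\end{equation}
The same argument on $I$, with the subset $\{|z|<B^{-1/2}\}$, gives
$$
  \int_Iu^2|g|^2\le CB^{1/2}\int_I\big(u^2|g'|^2+\varphi^2|g|^2\big)\,.
$$
In view of~\eqref{G.bounds}, this implies
\begin{equation}\label{Poincare1}
  \int_IG|g|^2\le CB^2\int_I\big(G|g'|^2+\mu\,\varphi^2|g|^2\big)\,.
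\end{equation}

\subsection{The energy of a cross-section}
Let $\psi\in C_0^\infty(\Omega)$ be extended by zero to $\R^3$, and put
$\mathcal D:=\partial_z+Bz-i\partial_y$. Integration by parts gives
\begin{equation}\label{slices}
  \|(-i\nabla-A)\psi\|^2-(B+\mu)\|\psi\|^2
  =\|\partial_s\psi\|^2+\int_\R\mathcal E(s)\,\dd s\,,
\end{equation}
where
$$
  \mathcal E(s):=\int_{\R^2}\big(|\mathcal D\psi|^2-\mu|\psi|^2\big)
  \,\dd y\,\dd z\,.
$$
In the region $|x|\ge L$ we write $\psi=\varphi g$.
Since $G'=2\ee{-Bz^2}uu'$, equation~\eqref{u.eq} yields
$$
  |\mathcal D\psi|^2-\mu|\psi|^2
  =\varphi^2|g_z-ig_y|^2+\tfrac12\,\partial_z\big(G'|g|^2\big)
  +G'\,\Im(\overline g\,g_y)\,.
$$
We integrate over $I$, integrate the last term by parts, and use
$$
  \partial_z\Im(\overline g\,g_y)-\partial_y\Im(\overline g\,g_z)
  =2\Im(\overline{g_z}\,g_y)=|g_z-ig_y|^2-|\nabla'g|^2\,.
$$
Dropping the non-negative term $(\varphi^2-G)|g_z-ig_y|^2$, we arrive at
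\begin{equation}\label{local}
  \int_I\big(|\mathcal D\psi|^2-\mu|\psi|^2\big)\,\dd z
  \ge\int_IG\,|\nabla'g|^2\,\dd z
  -\partial_y\int_IG\,\Im(\overline g\,g_z)\,\dd z\,.
\end{equation}
For the undeformed cross-sections it follows at once that
\begin{equation}\label{outer}
  \mathcal E(s)\ge\omega\int_{\R\times I}u^2|\nabla'g|^2\,\dd y\,\dd z\ge0\,,
  \qquad|s|>L\,.
\end{equation}

For $|s|\le L$ we can use~\eqref{local} only where $|y|\ge L$.
The error of the localization must be of order~$\mu$, which we achieve with
the slowly growing cut-off
$$
  \theta(y):=
  \begin{cases}
    0\,, & |y|\le L\,,\\
    \sqrt\mu\,(|y|-L)\,, & L\le|y|\le L+1\,,\\
    \min\big\{1,\ \sqrt\mu\;\ee{(|y|-L-1)/B^2}\big\}\,, & |y|\ge L+1\,.
  \end{cases}
$$
Put $\ell:=B^4$. By~\eqref{G.bounds}, for large $B$ we have $\mu<1$ and
$\theta(y)=1$ whenever $|y|\ge\ell$. Moreover,
$\theta'^2\le\mu+B^{-4}\theta^2$.
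Let $\|\psi(s)\|_\ell$ be the norm of $\psi(s,\cdot,\cdot)$ in
$L^2((-\ell,\ell)\times\R)$. Multiplying~\eqref{local} by $\theta^2$ and
integrating over $|y|>L$, we get
\begin{align*}
  \int\theta^2\big(|\mathcal D\psi|^2-\mu|\psi|^2\big)
  &\ge\frac12\int\theta^2G|g_z|^2-2\int\theta'^2G|g|^2\\
  &\ge\Big(\frac12-\frac C{B^2}\Big)\int\theta^2G|g_z|^2
  -\Big(2+\frac C{B^2}\Big)\mu\,\|\psi(s)\|_\ell^2\,.
\end{align*}
In the second step we used $G|g|^2\le|\psi|^2$ and~\eqref{Poincare1}.
The remaining part of $\mathcal E(s)$, which carries the weight
$1-\theta^2$, is at least $-\mu\|\psi(s)\|_\ell^2$. Hence, for large~$B$,
\begin{equation}\label{inner}
  \mathcal E(s)\ge-4\mu\,\|\psi(s)\|_\ell^2\,,\qquad|s|\le L\,.
\end{equation}

\subsection{A Hardy-type inequality}
Suppose that $\Sigma$ is not a plane. Then there is a point $p\in\Sigma$,
at a height $|z|<a$, where $n(p)$ is not vertical. Otherwise
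$\Sigma\cap\{z=0\}$ would be both open and closed in~$\Sigma$.
One of the points $p\pm a\,n(p)$ lies in $\R^2\times I$, and
by~\eqref{Ass.inj} it is a limit of points outside $\overline\Omega$.
Consequently, some ball disjoint from $\Omega$ is contained in
$\{|x|<L,\ |z|\le a_1\}$, with $a_1<a$.
Let $\{s_*\}\times Z$ be the cross-section through its centre.
Then $|s_*|<L$, the function $\psi(s_*,\cdot,\cdot)$ vanishes on~$Z$,
and $\int_Zu^2\ge1/C$.

Put $\tau:=\ee{B(a^2-a_1^2)/2}$. For $|s|\le L$ and $s'\in(L,L+\tau)$,
$$
  \|\psi(s,\cdot,\cdot)-\psi(s',\cdot,\cdot)\|_{L^2(\R^2)}^2
  \le C\tau\,\|\partial_s\psi\|^2\,.
$$
Taking $s=s_*$, we see that on the cross-section at $s'$
$$
  \int_Zu^2|g|^2\le\ee{Ba_1^2}\int_Z|\psi|^2
  \le C\tau\,\ee{Ba_1^2}\|\partial_s\psi\|^2\,.
$$
On this cross-section $|\psi|\le u|g|$. Hence \eqref{Poincare}
and~\eqref{outer} give, for all $|s|\le L$,
$$
  \|\psi(s)\|_\ell^2
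  \le2\|\psi(s')\|_\ell^2+C\tau\|\partial_s\psi\|^2
  \le C\ell^3\Big(\omega^{-1}\mathcal E(s')
  +\tau\,\ee{Ba_1^2}\|\partial_s\psi\|^2\Big)\,.
$$
We multiply this by $\mu\le CB^{3/2}\omega$, note that
$\omega\,\ee{Ba_1^2}=\tau^{-2}$, average over~$s'$ and integrate over~$s$.
The result is
\begin{equation}\label{Hardy}
  \mu\int_{-L}^L\|\psi(s)\|_\ell^2\,\dd s
  \le\frac{CB^{14}}\tau
  \Big(\|\partial_s\psi\|^2+\int_{|s|>L}\mathcal E(s)\,\dd s\Big)\,.
\end{equation}
The factor $B^{14}/\tau$ tends to zero as $B\to\infty$.
This leads to the second half of~\eqref{main}.

\begin{theorem}\label{Thm.parallel}
Let $\Sigma$ be locally deformed and assume~\eqref{Ass.inj}.
There is $B_0=B_0(\Omega)$ such that, for every horizontal field of strength
$B\ge B_0$,
$$
  \sigma(H)=[B+\mu,\infty)\,,
$$
which is the spectrum of the planar layer in the same field.
In particular, $H$ has no discrete spectrum.
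\end{theorem}
\begin{proof}
If $\Sigma$ is a plane, then \eqref{outer} holds for all~$s$, and
$H\ge B+\mu$ by~\eqref{slices}. Otherwise, \eqref{outer}, \eqref{inner}
and~\eqref{Hardy} show that the right-hand side of~\eqref{slices} is
non-negative for large~$B$, so again $H\ge B+\mu$.
Conversely, for real~$k$, the function $\ee{iks}\varphi(z)$ solves the
eigenvalue equation with energy $B+\mu+k^2$ in the planar part of the layer.
Multiplying it by cut-off functions of $x$ that vary on larger and larger
scales and are supported in $|x|>L$, we obtain a Weyl sequence.
\end{proof}

\end{document}
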